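\documentclass{amsart}
\usepackage{amssymb}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{remarks}[theorem]{Remarks}

\newcommand{\CC}{\mathbb{C}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\cO}{\mathcal{O}}

\begin{document}

\title[Forcing equations and the maximum principle]
{Counter-examples to the hypersection problem via the maximum principle}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of Brenner's theorem that forcing equations over
normal two-dimensional cones yield counter-examples to the hypersection
problem. To see that the hypersurface complement is not Stein we write
down a compact set whose holomorphic hull is not compact. This needs only
the maximum principle on a curve. The proof covers weighted cones as well,
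and so provides a counter-example which is a hypersurface in $\CC^4$.
\end{abstract}

\maketitle

%===========================================================

\bigskip\noindent
{\bf 0. Introduction.}
Consider an open subset of a Stein space of dimension at least three which
meets every analytic hypersurface in a Stein space. The hypersection problem
asks whether such a subset has to be Stein; for its history see
\cite[Section 5]{coltoiu}. Col\c{t}oiu and Diederich \cite{cd} showed that
the answer is negative. Later Brenner \cite[Theorem 7]{brenner} found a family
of counter-examples $W-H\subset W$, where $W$ is defined by a forcing equation
$f_1t_1+f_2t_2+f_0=0$ over a normal two-dimensional cone and $H$ is the fiber
over the vertex.

The larger part of Brenner's proof serves to show that $W-H$ is not Stein.
Using sequences of vector bundles, he identifies $(W-H)/\CC^*$ with the
complement of a section in a ruled surface. He computes the self-intersection
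number of this section, contracts it by Grauert's criterion \cite{grauert},
and returns to $W-H$ by a theorem of Matsushima and Morimoto \cite{mm}.
We know of no other proof in the literature.

In this note all these steps are replaced by one estimate. The grading gives
a dilation $\Phi$ of $W-H$. We define a compact set $K\subset W-H$ by explicit
inequalities and find, through each point of $K$, a piece of a curve with
boundary in $\Phi(K)$, see Lemma \ref{estimate}. Hence the hull of $K$
contains all the sets $\Phi^{-n}(K)$, and these converge to $H$.
Comparing the maxima of a function over discs in the fibers of a bundle is a
device familiar from the work of Skoda \cite{skoda} and Demailly
\cite{demailly} on the Serre problem, but we need none of their results.

For the remaining assertion, that $S-H$ is Stein for every surface
$S\subset W$, we keep Brenner's idea of combining a trace with Simha's theorem,
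and give the argument in full in Section 1. No result of \cite{brenner} is
assumed. The two parts are put together in Theorem \ref{main}, and
Example \ref{examples} contains the hypersurface in $\CC^4$.

\bigskip\noindent
{\bf 1. Surfaces in a forcing space.}
Complex spaces are reduced, and a surface is a complex space of pure dimension
two. Let $X$ be a Stein surface, let $P\in X$ and let $f_0,f_1,f_2$ be
holomorphic functions on $X$. We set
$$
W=\{(x,t_1,t_2)\in X\times\CC^2:\ f_1(x)t_1+f_2(x)t_2+f_0(x)=0\}
$$
and $H=p^{-1}(P)$, where $p:W\to X$ is the projection. Being closed and
analytic in $X\times\CC^2$, the space $W$ is Stein. An analytic surface in $W$
means a closed analytic subset of pure dimension two.

In this section we use Riemann's extension theorem on normal spaces and the
following classical facts, all of which are also used in \cite{brenner}.

\begin{enumerate}
\item[(A)]
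The complement of a closed analytic subset of pure dimension one in a normal
Stein surface is Stein (Simha \cite{simha}).

\item[(B)]
A complex space is Stein if and only if its normalization is Stein
(Narasimhan \cite{narasimhan}).

\item[(C)]
Let $\psi:T\to X$ be a holomorphic map of normal surfaces and let $Q$ be an
isolated point of $\psi^{-1}(P)$. Then $\psi$ induces a branched covering
$U\to V$ from a relatively compact open neighborhood of $Q$ onto a connected
open neighborhood of $P$. Thus, outside a nowhere dense analytic set
$B\subset V$, it is an unbranched covering with a finite number $m\geq 1$ of
sheets (\cite[Chapters 3, 7 and 9]{cas}).
\end{enumerate}

\begin{proposition}
\label{surfaces}
Suppose that $X$ is normal and that $f_0\notin(f_1,f_2)\cO_{X,P}$.
Then $S-H$ is Stein for every analytic surface $S\subset W$.
\end{proposition}

\begin{proof}
Let $(\psi,\tau_1,\tau_2):T\to S\subset X\times\CC^2$ be the normalization
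and put $C=\psi^{-1}(P)$. Then $T$ is Stein by (B), and $T-C$ is the
normalization of $S-H$.

Assume that $C$ has an isolated point, and choose $U,V,B,m$ as in (C).
The mean values
$$
h_i(x)=\frac1m\sum_{y\in U,\ \psi(y)=x}\tau_i(y),\qquad i=1,2,
$$
are holomorphic and bounded on $V-B$. As $X$ is normal, they extend
holomorphically to $V$. The forcing equation is affine-linear in $t_1,t_2$,
so it is preserved by averaging over a fiber. Therefore
$f_1h_1+f_2h_2+f_0=0$ on $V$, contrary to the hypothesis.

So $C$ has no isolated points. A connected component of $T$ is therefore
disjoint from $C$, or is contained in $C$, or meets $C$ in a set of pure
dimension one. By (A) the space $T-C$ is Stein, and by (B) so is $S-H$.
\end{proof}

\bigskip\noindent
{\bf 2. A hull in the graded case.}
Let $\CC^*$ act on $\CC^N$ by
$\lambda x=(\lambda^{w_1}x_1,\ldots,\lambda^{w_N}x_N)$ with positive integers
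$w_j$. By a weighted cone we mean an invariant closed analytic subset
$X\subset\CC^N$ of pure dimension two, and $P=0$ is its vertex. The affine cone
over a projective curve is the case $w_1=\ldots=w_N=1$. A function $f$ on $X$
is homogeneous of degree $d\in\ZZ$ if $f(\lambda x)=\lambda^df(x)$.

Throughout this section $X$ is a weighted cone, and $f_0,f_1,f_2$ are
homogeneous holomorphic functions of degrees $d_0,d_1,d_2$ with
$$
V(f_1,f_2)=\{P\}\qquad\text{and}\qquad d_0>d_1+d_2 .
$$
Neither $f_1$ nor $f_2$ is the zero function, because a single equation cannot
define a point on a surface. Since both vanish at $P$, we have
$d_1,d_2\geq1$. The function
$$
\rho=\max\bigl(|f_1|^{1/d_1},\,|f_2|^{1/d_2}\bigr)
$$
is continuous on $X$, is positive on $X-P$ and satisfies
$\rho(\lambda x)=|\lambda|\rho(x)$. It has a positive minimum on the
intersection of $X$ with the unit sphere, so by homogeneity $\{\rho\leq2\}$ is
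compact. Let $M$ be the maximum of $|f_0|$ on $\{\rho\leq 2\}$ and put
$$
K=\{(x,t_1,t_2)\in W:\ \rho(x)=1,\ |t_1|\leq M,\ |t_2|\leq M\}.
$$
This is a compact subset of $W-H$. It is not empty: if $\rho(x)=1$ and, say,
$|f_1(x)|=1$, then $(x,-f_0(x)/f_1(x),0)\in K$.

With $2x$ denoting the action of $\lambda=2$, the map
$$
\Phi(x,t_1,t_2)=(2x,\ 2^{d_0-d_1}t_1,\ 2^{d_0-d_2}t_2)
$$
multiplies the forcing equation by $2^{d_0}$. Hence it is an automorphism of
$W-H$, and
$$
\Phi(K)=\{(x,t_1,t_2)\in W:\ \rho(x)=2,\ |t_1|\leq 2^{d_0-d_1}M,\
|t_2|\leq 2^{d_0-d_2}M\}.
$$

\begin{lemma}
\label{estimate}
Every holomorphic function $g$ on $W-H$ satisfies
$$
\max_K|g|\leq\max_{\Phi(K)}|g| .
$$
\end{lemma}

\begin{proof}
Let $(a,b_1,b_2)\in K$. By symmetry we may assume that $c=f_1(a)$ has modulus
one. The set $\Gamma=\{x\in X:f_1(x)=c\}$ is a closed analytic subset of $\CC^N$
which does not contain $P$. It has no isolated points, being defined by one
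equation on a surface. We lift it to $W-H$ by keeping $t_2$ constant:
$$
\sigma:\Gamma\longrightarrow W-H,\qquad
\sigma(x)=\Bigl(x,\ -\frac{f_2(x)b_2+f_0(x)}{c},\ b_2\Bigr).
$$
This map is holomorphic and $\sigma(a)=(a,b_1,b_2)$.

The open subset $\Gamma\cap\{\rho<2\}$ of $\Gamma$ is relatively compact and
contains $a$, and $\rho=2$ on its boundary. By the maximum principle for
$g\circ\sigma$ there is a point $x\in\Gamma$ with $\rho(x)=2$ and
$|g(\sigma(a))|\leq|g(\sigma(x))|$. Since $d_0-d_1\geq d_2+1$, the last two
coordinates of $\sigma(x)$ satisfy
$$
|t_1|\leq 2^{d_2}M+M\leq 2^{d_0-d_1}M
\qquad\text{and}\qquad
|t_2|\leq M\leq 2^{d_0-d_2}M .
$$
Thus $\sigma(x)\in\Phi(K)$, and the claim follows.
\end{proof}

\begin{proposition}
\label{notstein}
The holomorphic hull of $K$ in $W-H$ is not compact. In particular, $W-H$ is
not Stein.
\end{proposition}

\begin{proof}
Let $g$ be holomorphic on $W-H$. Lemma \ref{estimate}, applied to the functions
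$g\circ\Phi^{-n}$ for $n\geq1$, gives
$$
\max_K|g|\ \geq\ \max_{\Phi^{-1}(K)}|g|\ \geq\ \max_{\Phi^{-2}(K)}|g|\ \geq\ \ldots
$$
So the hull of $K$ contains all the non-empty sets $\Phi^{-n}(K)$.
The function $\rho\circ p$ is continuous and positive on $W-H$, and it equals
$2^{-n}$ on $\Phi^{-n}(K)$. Hence no compact subset of $W-H$ contains all
these sets.
\end{proof}

\bigskip\noindent
{\bf 3. The counter-examples.}
For the affine cone over a smooth projective curve the following statement is
\cite[Theorem 7]{brenner}.

\begin{theorem}
\label{main}
Let $X$ be a normal two-dimensional weighted cone with vertex $P$. Let
$f_0,f_1,f_2$ be homogeneous holomorphic functions on $X$ of degrees
$d_0,d_1,d_2$, and assume
$$
(1)\ \ V(f_1,f_2)=\{P\},\qquad
(2)\ \ f_0\notin(f_1,f_2)\cO_{X,P},\qquad
(3)\ \ d_1+d_2<d_0 .
$$
Put $W=V(f_1t_1+f_2t_2+f_0)\subset X\times\CC^2$ and $H=p^{-1}(P)$.
Then $W-H$ is not Stein, whereas its intersection with any analytic surface
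$S\subset W$ is Stein.
\end{theorem}

\begin{proof}
Conditions (1) and (3) give the first assertion by Proposition \ref{notstein}.
Normality and (2) give the second one by Proposition \ref{surfaces}.
\end{proof}

Here $f_0(P)=0$, since $d_0>0$. So $H=\{P\}\times\CC^2$ is a hypersurface in the
three-dimensional Stein space $W$, and we have indeed a counter-example to the
hypersection problem.

\begin{example}
\label{examples}
Brenner's basic example is the cone $X=V(x^4+y^4+z^4)$ with
$(f_1,f_2,f_0)=(x,y,z^3)$. Condition (2) holds because
$\cO_{X,P}/(x,y)=\CC[z]/(z^4)$, and (3) reads $1+1<3$.

With weights, $f_0$ can be a coordinate. The surface $X=V(x^2+y^3+z^7)$ is a
hypersurface with an isolated singularity, hence normal, and it is a weighted
cone for the weights $21,14,6$. Take $(f_1,f_2,f_0)=(y,z,x)$. As
$\cO_{X,P}/(y,z)=\CC[x]/(x^2)$ and $14+6<21$, the theorem applies. The forcing
equation eliminates $x$, and we obtain the counter-example
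$$
W=V\bigl((yt_1+zt_2)^2+y^3+z^7\bigr)\subset\CC^4,\qquad H=V(y,z).
$$
That this complement $W-H$ is not an affine variety was shown in
\cite[Section 6]{brenner2} by reduction to positive characteristic.
\end{example}

\begin{remarks}
If $X$ is the cone over a smooth curve, then $\Gamma$ in the proof of
Lemma \ref{estimate} is a Riemann surface, for $X-P$ is smooth and Euler's
relation shows that $df_1\neq0$ along $\Gamma$. In Brenner's setting Section 2
therefore needs only the maximum principle in one complex variable.

The strictness of (3) leaves room for the term $f_0$ in the inequality
$2^{d_2}+1\leq 2^{d_0-d_1}$. This is what takes the place of the negative
self-intersection number. For $d_0=d_1+d_2$ the inequality fails. This boundary
case includes Serre's Stein surface which is not affine, see the concluding
remarks of \cite{brenner}.
\end{remarks}

%===========================================================

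\end{document}
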